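# Sharp approximability thresholds for homology localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the smallest cycle in a homology class, and the smallest non-bounding cycle, can be approximated in polynomial time. For simplicial complexes of size $N$, the trivial ratio $N$ is optimal up to $N^\varepsilon$ unless P = NP. This holds already for localizing 1-cycles in polyhedra in $\mathbb R^3$ and in closed 3-manifolds. For $m$-dimensional images of side $L$ we give algorithms and matching hardness results. The threshold for localization is $L$ in codimension two and $L^{m-1}$ in higher codimension. For the smallest class in an image, the radius algorithm of Chen and Freedman has the optimal exponent whenever the problem is hard. We also show that the distance of quantum LDPC codes is NP-hard to approximate within $N^{1-\varepsilon}$.

## 1. Introduction

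All coefficients are in $\mathbb F_2$. The *volume* $|z|$ of a chain is its number of cells. Chen and Freedman [7] asked how to measure and localize homology classes. With volume as the measure, there are two basic problems.

- **LOC$_d$.** Given a complex and a $d$-cycle $z_0$, find a homologous cycle of least volume, denoted $\operatorname{vol}[z_0]$.
- **SYS$_d$.** Given a complex $X$, find a non-bounding $d$-cycle of least volume, denoted $\operatorname{sys}_d X$.

They proved that LOC is NP-hard. They therefore replaced volume by the radius of a ball carrying the class, for which they could compute an optimal homology basis. This leaves the question of how closely an efficient algorithm can approach the optimal volume.

### Previous results

Chen and Freedman [8] later proved that LOC$_d$ for $d\ge1$ and SYS$_d$ for $d\ge2$ are NP-hard to approximate within any constant. LOC$_1$ is NP-hard on surfaces [6].

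On the positive side, SYS$_1$ is solvable in polynomial time [9]. Both problems reduce to minimum cuts for $d$-cycles in $\mathbb R^{d+1}$ [8]. Borradaile, Maxwell and Nayyeri [5] gave an $O(\sqrt{\log N})$-approximation for LOC$_d$ in $(d+1)$-manifolds.

Recently Song [21] and Hair and Sahai [13] proved $n^{1-\varepsilon}$-hardness for the nearest codeword and minimum distance problems. Substituting this into [8] gives some polynomial factor for homology. However, the resulting complex stores a dense matrix, so the exponent is lost, and there is no control of its geometry.

### New results

An *image of side $L$ in $\mathbb R^m$* is a subcomplex of the unit cubical grid on $[0,L]^m$, given as an array. The parameters $d,m$ and $0<\varepsilon<1/2$ are fixed, and implied constants may depend on them. All algorithms and reductions are deterministic. All complexes are unweighted.

**Theorem 1.** For images of side $L$ in $\mathbb R^m$, the following hold.

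| Problem | Range | Ratio achieved in polynomial time | NP-hard ratio |
|---|---|---|---|
| LOC$_d$ | $d=m-2\ge1$ | $O(L\log L)$ | $L^{1-\varepsilon}$ |
| LOC$_d$ | $1\le d\le m-3$ | $O(L^{m-1})$ | $L^{m-1-\varepsilon}$ |
| SYS$_d$ | $2\le d\le m-2$ | $O(L^{m-1})$ | $L^{m-1-\varepsilon}$ |

The lower bounds hold also for unions of full voxels. The last upper bound is attained by the radius-optimal basis of [7], simultaneously for every element of a minimum-volume basis.

Every case with $1\le d\le m-1$ that is absent from the table is exactly solvable, by the results above. Theorem 1 thus determines the approximation exponent of both problems for all $d$ and $m$.

**Theorem 2.** For simplicial complexes with $N$ simplices, it is NP-hard to distinguish optimum at most $N^\varepsilon$ from optimum at least $N^{1-\varepsilon}$ for each of the following problems:

- (a) LOC$_d$, $d\ge1$, for complexes given with a linear embedding in $\mathbb R^{d+2}$;
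- (b) SYS$_d$, $d\ge2$, for complexes given with a linear embedding in $\mathbb R^{d+2}$;
- (c) LOC$_d$, $d\ge1$, for closed triangulated manifolds of any fixed dimension at least $d+2$.

Linear algebra achieves ratio $N$, so the exponent is optimal. By [5, 8], the dimension $d+2$ cannot be lowered in any part unless P = NP.

**Theorem 3.** For a CSS quantum LDPC code on $N$ qubits, it is NP-hard to distinguish distance at most $N^\varepsilon$ from distance at least $N^{1-\varepsilon}$.

Kapshikar [15] and Ostrovsky [18] recently obtained linear additive gaps for quantum distance. Their codes are not sparse, and both leave the LDPC case open.

The lower bounds start from the two coding theorems stated in Section 3. We turn them into sparse weighted systems whose total weight is nearly equal to the gap. We then realize any such system as a complex of nearly linear size, even in $\mathbb R^3$. Each equation becomes a bundle of pipes, and each variable becomes a manifold shaped like an expander. The volume of that manifold's free boundary accounts for the different threshold in codimension two.

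## 2. The algorithms of Theorem 1

In Sections 2.1 and 2.2, $z^*=z_0+\partial c^*$ is an optimal cycle, with $c^*$ a chain of the image $X$.

### 2.1 Localization in codimension two

Let $d=m-2$ and let $Q$ be the full grid. Every $d$-cycle $z$ bounds a chain in $Q$ with at most $mL|z|$ cells. To see this, project $z$ successively onto the coordinate hyperplanes. Each projection sweeps at most $L|z|$ cells and does not increase the volume of the cycle.

Find a chain $a_0$ in $Q$ with $\partial a_0=z_0$. The fillings of $z_0$ in $Q$ are exactly the chains $a_0+\partial u$, where $u$ is a set of voxels. Define the *cost* of a filling to be its number of cells outside $X$.

Introduce a variable for each voxel and one for the exterior of $Q$. An $(m-1)$-cell $\sigma\notin X$ between $p$ and $q$ is absent from the filling exactly when $u_p+u_q=a_0(\sigma)$. Flipping all variables changes no equation, so the exterior variable can be normalized to zero. Minimizing cost therefore means minimizing the number of violated two-variable linear equations. That problem has an $O(\log L)$-approximation [12].

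Split the resulting filling as $a_{\rm in}+a_{\rm out}$, according to membership in $X$. Output
$$z=z_0+\partial a_{\rm in}=\partial a_{\rm out}.$$
The first expression shows that $z$ lies in $X$ and is homologous there to $z_0$. Adding $c^*$ to a filling of $z^*$ gives a filling of $z_0$ of cost at most $mL|z^*|$. Hence
$$|z|\le2m|a_{\rm out}|=O(L\log L)\,|z^*|.$$

### 2.2 Localization in any codimension

Place $X$ in the interior of a grid cube whose side is a power of two and is $O(L)$. For a dyadic subcube $R$, call a cell *inner* if its relative interior lies in the interior of $R$. Every coface of an inner cell is inner.

Call $R$ *solved* if some chain $c_R$ of inner $(d+1)$-cells of $X$ makes $z_0+\partial c_R$ vanish on all inner $d$-cells. This is a linear system. Unit cubes are solved. If $z^*$ has no inner cell in $R$, then restricting $c^*$ shows that $R$ is solved. So at most $|z^*|$ cubes of each side length are unsolved.

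The maximal solved cubes tile the whole cube. Output $z_0+\sum_R\partial c_R$, summing over these cubes. The chain $\partial c_R$ contains no inner cell of another tile, so the output lies on the boundaries of the tiles.

If the whole cube is solved, the output is zero. Otherwise every tile has an unsolved parent, and the output has volume at most
$$|z^*|\sum_{2^j=O(L)}O\big(2^{j(m-1)}\big)=O(L^{m-1})\,|z^*|.$$

### 2.3 The smallest class and the optimal basis

Let $\lambda_i$ be the least number such that cycles of volume at most $\lambda_i$ span at least $i$ dimensions of $H_d(X)$. These are the sorted volumes of a minimum-volume basis, and $\lambda_1=\operatorname{sys}_dX$.

The radius-optimal basis of [7] can be computed greedily. For $r=1,2,\dots$, scan a basis of the cycles in every geodesic ball of radius $r$. Keep each cycle whose class is independent of those already kept. Suppose the $i$th cycle $z_i$ is kept at radius $r_i$.

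Each connected component of a cycle of volume at most $\lambda_i$ is a cycle lying in a ball of radius $d\lambda_i$. These components span at least $i$ dimensions of homology, so $r_i\le d\lambda_i$. A ball of radius $r$ has $O(\min(r,L)^m)$ cells. Thus
$$|z_i|=O(L^{m-1}r_i)=O(L^{m-1})\,\lambda_i.$$

## 3. Hard systems of nearly linear size

We use two theorems from recent preprints.

**Theorem A** (Song [21]; see also Gao [11]). For every fixed $0<\eta<1/2$, given a binary system $Ay=s$ in $n$ variables, it is NP-hard to distinguish:

- YES: some solution has $|y|\le n^\eta$.
- NO: every solution has $|y|\ge n^{1-\eta}$.

**Theorem B** (Hair and Sahai [13, Theorem 1.6]). The same holds for the nonzero solutions of $Ay=0$.

The sources state a gap between $R$ and $n^{1-\eta}R$. Since Hamming weights are at most $n$, instances with $R\ge n^\eta$ are decided by linear algebra, which gives the forms above.

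After discarding easy instances, we may assume that $n$ is large, that $A$ has at most $n$ rows, and that the required solutions exist. We may also assume $s\ne0$ in Theorem A, and that $A$ has no zero column in Theorem B. Theorem B is needed only for the statements about SYS.

A *system* is a list of linear equations $E$ over $\mathbb F_2$ with positive integer weights $W_E$. Write $M=\sum W_E$, and let $\operatorname{viol}(x)$ be the total weight of the equations violated by $x$. The system is *$w$-sparse* if:

- every variable occurs in at least one and at most $w$ equations;
- the variables are colored with $w$ colors, so that no equation contains two variables of the same color.

**Lemma 4.** Fix a small $\delta>0$ and an integer $b\ge2$. The following gap problems are NP-hard for $w$-sparse systems with $w\le M^\delta$, whose weights are powers of $b$ written in unary.

- (a) YES: some $x$ has $|x|\le M^\delta$ and $\operatorname{viol}(x)\le M^\delta$. NO: every $x$ has $\operatorname{viol}(x)\ge M^{1-\delta}$.
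- (b) The system is homogeneous with unit weights, and $D$ is the least Hamming weight of a nonzero solution. YES: $D\le M^\delta$. NO: $D\ge M^{1-\delta}$.

*Proof.* Fix an integer $t>4/\delta$ and put $\eta=1/t$.

(a) We use a weighted form of the self-composition of [1]. Start from Theorem A. Take a variable $x_v$ for every node of the complete $n$-ary tree of depth $t$. Let $W_j$ be the least power of $b$ that is at least $n^{t-j}$. Impose:

- $x_{\rm root}=1$, with weight $W_0$;
- $x_v=0$ for every leaf $v$, with weight 1;
- for every internal node $v$ of depth $j$, the following equations, each with weight $W_j$:
$$A(x_{v1},\dots,x_{vn})^{\mathsf T}=x_v\,s.\tag{1}$$

Then $n^t\le M=O(n^{t+1})$. Color each node by the parity of its depth and its index among its siblings. This makes the system $2n$-sparse.

In the YES case, let $y$ be a light solution and put $x_{i_1\cdots i_j}=y_{i_1}\cdots y_{i_j}$. Only leaf equations fail. Thus $\operatorname{viol}(x)=|y|^t\le n$ and $|x|\le(t+1)n$.

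In the NO case, suppose $x_v=1$ at depth $j$. We claim that the violated equations in the subtree of $v$ weigh at least $n^{(1-\eta)(t-j)}$. This is clear if $v$ is a leaf or (1) fails at $v$. Otherwise at least $n^{1-\eta}$ children have value 1, and induction applies. Including the root equation, we get $\operatorname{viol}(x)\ge n^{t-1}$ for all $x$.

(b) Start from Theorem B. Index the variables by $[n]^t$, and require every axis-parallel line to lie in $\ker A$. Then $tn^{t-1}\le M\le tn^t$. Coloring by the sum of the coordinates modulo $n$ makes the system $tn$-sparse. Minimum distance is multiplicative under tensor products, so $D\le n$ in the YES case and $D\ge n^{t-1}$ in the NO case.

In both parts, the choice of $t$ gives the stated bounds for large $n$. ∎

## 4. Realizing a system as a complex

Fix $k\ge2$ and $m\ge k+1$. Call $m=k+1$ the *flat case* and $m\ge k+2$ the *free case*.

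**Proposition 5.** Take a $w$-sparse system of total weight $M\ge2$ whose weights are powers of $2^{m-1}$. Let $\ell$ be the least power of two with $\ell^{m-1}\ge M$. In polynomial time one can construct two $k$-dimensional complexes in $\mathbb R^m$:

- an image $X$ of side $O(w\ell)$;
- a linearly embedded simplicial complex $X'$ with between $M$ and $O(wM)$ simplices.

Each has a $(k-1)$-cycle $z_0$, and the following hold.

- (i) In both complexes, $\operatorname{vol}[z_0]=\Omega(\min_x\operatorname{viol}(x))$.
- (ii) For every $x$, $\operatorname{vol}[z_0]=O(\operatorname{viol}(x)+\rho\,w|x|)$. Here $\rho=0$ in the free case. In the flat case, $\rho=\ell^{k-1}$ for $X$ and $\rho=1$ for $X'$.
- (iii) In the free case, suppose the system is homogeneous with unit weights and has minimum distance $D$. Then
$$D\ell/2\le\operatorname{sys}_kX=O(w^2D\ell),\qquad D\le\operatorname{sys}_kX'=O(w^2D).$$

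We call the last coordinate of $\mathbb R^m$ *height* and the others *horizontal*.

### 4.1 Expanders and routing

There is a constant $\Delta$ such that, on any number of vertices, one can efficiently construct a multigraph of degree at most $\Delta$ in which every vertex set $S$ has at least $\min(|S|,|S^c|)$ outgoing edges. We call this an *expander*. We use expanders to keep copies of a variable consistent, as in [20].

The next lemma is a version of the Kolmogorov–Barzdin embedding [16] with few bends. It uses the classical factorization of permutations from switching networks [4].

**Lemma 6.** Let $a$ be even, and take a partial matching on $\{0,\dots,a-1\}^{m-1}$. One can efficiently find disjoint lattice paths in $[0,2a]^{m-1}\times[0,O(a)]$ joining $(2p,0)$ to $(2q,0)$ for each matched pair $p,q$. Each path has $O(1)$ bends and meets height zero only at its ends.

*Proof.* Choose a permutation of the grid that takes each matched pair to a pair of neighbors. By König's edge-coloring theorem, a permutation of a product $U\times V$ is a composition of three permutations that change only the $U$, the $V$, and the $U$ coordinate respectively. Hence our permutation is a composition of $2m-3$ permutations that each change a single coordinate.

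We realize each factor $p\mapsto p'$ in its own slab of height $a+2$. Suppose it changes coordinate $i$, and let $j\ne i$ be another horizontal coordinate. From $(2p,0)$, the path proceeds as follows.

1. It rises to height $p_i+1$ and steps by $e_j$.
2. It moves in direction $i$ to the point over $2p'+e_i+e_j$, and steps by $-e_j$.
3. It rises to height $a+1$, steps by $-e_i$, and rises to $(2p',a+2)$.

Paths from different $i$-lines differ in $\lfloor x_r/2\rfloor$ for some horizontal $r\ne i$. Within one line, the points with odd $x_j$ have different heights for different paths. The other points lie over $2p$ at heights at most $a$, over $2p'+e_i$, or over $2p'$ at heights above $a$. So the paths are disjoint.

Stack the slabs and discard unmatched paths. Join each matched pair on top by a segment of length two. ∎

### 4.2 The layout

Call the points of $\{0,\dots,\ell-1\}^{m-1}$ *sites*. Give each equation $E$ a dyadic cube of $W_E$ sites, called its *block*. Placing the blocks in decreasing order of size makes them disjoint. Ignore unused sites.

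A *terminal* is a pair $(u,v)$, where $u$ is a site and $v$ is a variable of its equation. Put an expander on the terminals of each variable.

For $0\le c\le w+1$, *floor $c$* is the lattice hyperplane at height $ch$, with $h$ chosen below. Place the terminal $(u,v)$ on the floor given by the color of $v$, which lies in $\{1,\dots,w\}$. A site then has at most one terminal per floor, and each expander lies on one floor.

Put $\kappa=4\Delta$. The *feet* of $(u,v)$ are the points $\kappa u+4ie_1$, $0\le i<\Delta$, on its floor. Assign distinct feet to its expander edges. On each floor, route the resulting matching by Lemma 6 with $a=\Delta\ell$, dilated by a factor of two. Choose $\ell\le h=O(\ell)$ so that these paths stay strictly below the next floor.

The *axis* of the site $u$ is the vertical line through $\kappa u+e_1+e_2$. It has two odd coordinates. Every point of a path has at most one coordinate that is not an even integer. Thus the axes miss the paths.

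### 4.3 The complexes

For $p\in\mathbb Z^m$, define the *room*
$$B_p=7p+[-5,0]^{k+1}\times\{0\}^{m-k-1}.$$
Its *lid* is the facet on which $x_{k+1}$ is largest. Each facet is a copy of $[-5,0]^k$ and has two *doors*, the unit cells $[-4,-3]^k$ and $[-2,-1]^k$. Distinct doors of a room are disjoint.

Everything we build over a lattice point, segment or axis $F$ lies in $7F+[-5,0]^m$. Pieces built over disjoint such sets are therefore disjoint.

**Wires.** Consider a maximal segment $pq$ of a path, in direction $e_i$. If $i\le k+1$, take a door in the facet of $B_p$ facing $B_q$. Otherwise take a door in the lid of $B_p$. Sweep this door along the segment until it becomes a door of $B_q$. Use the two door positions alternately along the path.

The resulting prism meets the two rooms only in its ends. The two prisms at a bend are disjoint, since their doors are disjoint and they leave the room in different directions.

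The *wire* of the path consists of the lateral surfaces of its prisms and the boundaries of the rooms at its bends, with the interiors of the used doors removed. It is a connected $k$-manifold. Its first and last segments are vertical, so its ends are boundaries of doors in the lids at its two feet.

**Pipes.** For a site $u$, let
$$G_u=7(\kappa u+e_1+e_2)+[-2,-1]^k\times\{0\}^{m-1-k}\subset\mathbb R^{m-1}.$$
The *pipe* of $u$ is $\partial G_u\times[0,7(w+1)h]$. Its *rings* are the spheres $\partial G_u\times\{7ch\}$ for $0\le c\le w+1$. They divide the pipe into *sections*.

**Halls and patches.** The *hall* of a terminal $(u,v)$ on floor $c$ is the convex hull of the rooms $B_p$ with
$$p\in(\kappa u,ch)+\{0,\dots,\kappa-1\}^k\times\{0\}^{m-k}.$$
Halls are pairwise disjoint boxes. The facet of the hall containing these rooms' lids is the *patch* of the terminal. It contains $G_u\times\{7ch\}$ and the doors at the terminal's feet. These are disjoint interior cells, and we call their interiors the *holes* of the patch.

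**Sheets.** In the free case, the *sheet* of a variable $v$ consists of its wires and the boundaries of its halls, with the holes removed.

In the flat case we use plates instead of hall boundaries. For each equation $E$ containing $v$, the *plate* is the convex hull of the patches of $v$ over the block of $E$. It is a horizontal $k$-cube of side $O(W_E^{1/k})$, and we call its boundary its *rim*. Distinct plates are at distance at least 2. The sheet of $v$ consists of its wires and its plates, with the holes removed.

A hall or plate meets only the pipes of its own sites, and wires meet the floors only at their ends. Consequently, the sheets are disjoint connected $k$-manifolds. The boundary of a sheet consists of one ring for each of its terminals, together with its rims in the flat case. It meets the pipes exactly in these rings.

Let $X$ be the union of the sheets and pipes. After translation, it is an image of side $O(w\ell)$. Let $z_0$ be the sum of the bottom rings of all pipes whose equation has right-hand side 1.

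**The simplicial version.** Keep the unit cells of rooms, halls and plates. Give each pipe section, and the lateral surface of each prism, the cell structure of $\partial[0,1]^k$ times a single edge.

In the flat case, also enlarge each plate by $1/2$ in every horizontal direction. Cut the added frame into $2k$ convex frusta, one per facet, leaving their outer faces undivided. The new rim is the boundary of a single cube and has $O(1)$ cells.

There are $O(wM)$ cells, since there are at most $wM$ terminals and each wire has $O(1)$ bends. Each cell is convex and is a face of $O(1)$ cells. The barycentric subdivision $X'$ is therefore linearly embedded and has $O(wM)$ simplices. It has at least $M$, since there are $M$ pipes.

### 4.4 Proof of Proposition 5

**(ii)** Add to $z_0$ the boundaries of all sheets with $x_v=1$. Rings on one pipe are homologous and cancel in pairs. One ring remains on each pipe of a violated equation, and there are $\operatorname{viol}(x)$ such pipes. In the flat case at most $w|x|$ rims also remain, each of volume $O(\rho)$.

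**(i)** Let $z=z_0+\partial f$ for a $k$-chain $f$, in either complex. From now on, patches have their holes removed. Call a pipe *clean* if $z$ has no cell in it or in the patches of its terminals. Call a wire *clean* if $z$ has no cell in it or in its two end patches. At most $|z|$ pipes and $\Delta|z|$ wires are unclean.

For each terminal $\tau$, let $\xi_\tau$ be the coefficient in $f$ of a fixed $k$-cell of its patch.

A clean wire together with its two patches is a connected $k$-manifold. Each of its interior $(k-1)$-cells has exactly two cofaces in the whole complex and is absent from $\partial f$. So $f$ is constant on this manifold, and the two terminals have the same value of $\xi$.

On a clean pipe, $f$ is likewise constant on each section and on each patch. Its value on the bottom section is the right-hand side of the equation, and its value on the top section is zero. The value changes by $\xi_\tau$ across the ring of a terminal $\tau$, and does not change across other rings. Hence the values $\xi_\tau$ on this pipe satisfy its equation.

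Let $x_v$ be a majority value of $\xi$ on the terminals of $v$. By expansion, the total number of terminals that disagree with their majority is at most the number of unclean wires. Every pipe of an equation violated by $x$ is unclean or has such a terminal. Therefore
$$\operatorname{viol}(x)\le(\Delta+1)|z|.$$

**(iii)** There are no $(k+1)$-cells, so every nonzero $k$-cycle is non-bounding. A $k$-cycle is constant on each sheet. By the pipe argument in (i), these constants form a solution $x$ and determine the cycle on the pipes. Conversely, every solution extends to a cycle in this way.

The cycle of $x$ contains $|x|$ sheets. It consists of $O(w|x|)$ halls and wires and $O(w^2|x|)$ pipe sections. Each of these has volume $O(\ell)$ in $X$ and $O(1)$ in $X'$. This gives both upper bounds and the lower bound for $X'$.

Finally, each of the $|x|$ sheets has a ring, and one of the two sections next to that ring belongs to the cycle. A section touches two rings and has at least $\ell$ cells in $X$. So the volume in $X$ is at least $|x|\ell/2$. ∎

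## 5. Proofs of Theorems 1 and 2

Apply Proposition 5 to the systems of Lemma 4, with $b=2^{m-1}$. For LOC$_d$, use part (a) of the lemma and $k=d+1$. For SYS$_d$, use part (b) and $k=d$.

**Theorem 1.** We have $\ell^{m-1}=\Theta(M)$ and $L=O(M^\delta\ell)$. The optimum satisfies the following bounds.

| Problem | Case | YES | NO |
|---|---|---|---|
| LOC$_d$, $d=m-2$ | flat | $O(M^{2\delta}\ell^{m-2})$ | $\Omega(M^{-\delta}\ell^{m-1})$ |
| LOC$_d$, $d\le m-3$ | free | $O(M^\delta)$ | $\Omega(M^{-\delta}\ell^{m-1})$ |
| SYS$_d$ | free | $O(M^{3\delta}\ell)$ | $\Omega(M^{-\delta}\ell^{m})$ |

For small enough $\delta$, these give the claimed gaps.

To pass to full voxels, let $\varphi:[0,2L+1]\to[0,L]$ collapse each interval $[2i,2i+1]$ to $i$ and be linear in between. Apply $\varphi$ in each coordinate, and let $X^+$ be the preimage of $X$. The preimage of every closed cell is a full-dimensional box. So $X^+$ is a union of voxels, and $X^+\to X$ is a homotopy equivalence.

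This map does not increase volumes. Its homotopy inverse $x\mapsto2x$ multiplies them by $2^d$. The gaps are thus preserved up to a constant. ∎

**Theorem 2(a, b).** Take $m=d+2$ and use $X'$. Then $M\le N=O(M^{1+\delta})$. The optimum is $O(M^{3\delta})$ in the YES case and $\Omega(M^{1-\delta})$ in the NO case. Take $\delta<\varepsilon/4$.

**Theorem 2(c).** Let the required dimension be $k+r$, where $k=d+1$ and $r\ge1$. Build $X'$ in the free case, in $\mathbb R^{k+2}$, and use its cells before barycentric subdivision.

Cut it along all rings. The pieces are compact $k$-manifolds whose boundary components are copies of $S=\partial[0,1]^k$. At each ring, $j\in\{1,2,3\}$ boundary components meet.

Let $D_j$ be a fixed triangulated $(r+1)$-sphere with the interiors of $j$ disjoint top-dimensional simplices removed. Replace each piece $Y$ by $Y\times S^r$, and each ring by $S\times D_j$. Glue along the copies of $S\times S^r$. The result is a closed PL $(k+r)$-manifold with $O(wM)$ product cells of bounded complexity. Subdivide it barycentrically, and lift each ring of $z_0$ to $S\times\{\text{vertex}\}$.

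Projection to the first factors maps cells onto cells. It thus induces a simplicial map to $X'$, which does not increase volumes. So Proposition 5(i) still holds.

Since $D_j$ is connected, any two lifts of a ring are homologous. The proof of (ii) therefore applies to the chains $Y\times\{\text{vertex}\}$. The gap follows as in part (a). ∎

## 6. Proof of Theorem 3

A CSS code is a chain complex $C_2\to C_1\to C_0$ with bases, whose elements we call *generators*, *qubits* and *checks*. We identify a generator with its boundary. Let $\operatorname{sys}$ and $\operatorname{cosys}$ be the least Hamming weights of a nontrivial 1-cycle and a nontrivial 1-cocycle. The *distance* is $\min(\operatorname{sys},\operatorname{cosys})$. The code is *LDPC* if both matrices have $O(1)$ nonzero entries in each row and column.

We apply Hastings's thickening and coning [14], in the expander form of Williamson and Yoder [22], to the tree system (1). The idea of sparsifying a concatenated code appears in [3], for subsystem codes. We need a deterministic form of the Freedman–Hastings decongestion argument [10].

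**Lemma 7.** A connected bounded-degree multigraph on $\nu$ vertices can be extended in polynomial time to a connected bounded-degree multigraph on $O(\nu\log^3 2\nu)$ vertices whose cycle space is spanned by cycles of length at most four.

*Proof.* Give every edge weight 1, and repeat the following until no cycle remains. Prune vertices of degree at most one. Call a maximal path whose inner vertices have degree two a *thread*. A component that is a cycle counts as one thread.

Multigraphs of minimum degree three have logarithmic girth. So we can find a cycle made of at most $\theta=O(\log2\nu)$ threads. Record it, delete its heaviest thread, and multiply the weights of its other edges by $1+1/\theta$.

The recorded cycles form a basis of the cycle space. The total weight never increases, so each edge lies in $O(\log^2 2\nu)$ of them. A later cycle that shares an edge with a recorded cycle contains one of its threads entirely. Hence each recorded cycle shares edges with $O(\log^3 2\nu)$ later ones.

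Greedy coloring in reverse order splits the basis into $O(\log^3 2\nu)$ classes of edge-disjoint cycles. Take the Cartesian product of the original graph with a path having one level per class. Triangulate each recorded cycle in its level by zigzag chords, at most two per vertex. Degrees remain bounded. The squares of the product, the triangles, and any recorded digons span the cycle space. ∎

**Step 1: the tree code.** Fix a large $t$ and use Theorem A with $\eta=1/t$. The qubits are the nodes of the tree in Lemma 4(a), and the checks are the equations (1).

Fix any solution of $Ay=s$. Let $P_v$ be the corresponding product assignment on the subtree rooted at $v$, with value 1 at $v$, extended by zero. For each internal node $v$ and each $\beta$ in a basis of $\ker A$, take the generator $\sum_i\beta_iP_{vi}$.

Clearing one depth at a time shows that these generators span the solutions with $x_{\rm root}=0$. So $H_1=\mathbb F_2$, generated by $P_{\rm root}$. As in Lemma 4, $\operatorname{sys}\le(t+1)n$ in the YES case and $\operatorname{sys}\ge n^{t-1}$ in the NO case. Color each generator by $\beta$ and the depth of $v$. Two generators of the same color share no qubit and meet no common check.

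Now extend each variable by a chain of equal copies, one per occurrence. Split each equation using a chain of partial sums. The check matrix then has bounded row and column weights, and there are $O(n^{t+1})$ qubits. Solutions correspond bijectively, and their weights grow by a factor between 1 and $O(n^2)$. Generators of the same color remain disjoint.

**Step 2: making cocycles heavy.** By [17, 19], one can efficiently construct an LDPC code $Q$ with $\Theta(n^t)$ qubits, $H_1(Q)\ne0$, and distance $\Omega(n^t)$. Take the direct sum with $Q$. Add the generator $P_{\rm root}+\gamma$, where $\gamma$ is a nontrivial cycle of $Q$.

The inclusion of $Q$ is an isomorphism on $H_1$. A nontrivial cocycle therefore restricts to a nontrivial cocycle of $Q$, and $\operatorname{cosys}=\Omega(n^t)$.

Both summands inject on $H_1$, and a nontrivial cycle is nontrivial in at least one summand. So $\operatorname{sys}$ is the minimum of their two values. The generators fall into $q=O(n)$ color classes, each consisting of generators with disjoint supports.

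The last two steps are *faithful extensions*. This means that the inclusion of the old qubits induces an isomorphism on $H_1$, and every new cycle is homologous to an old cycle of no greater weight. A faithful extension preserves $\operatorname{sys}$. By restriction of cocycles, it does not decrease $\operatorname{cosys}$.

**Step 3: separating the generators.** For each qubit $a$ and check $g$, take qubits $(a,i)$ and checks $(g,i)$ for $1\le i\le q$. Also take qubits $(g,i+\frac12)$ for $1\le i<q$. Put
$$\partial(a,i)=(\partial a,i),\qquad\partial(g,i+\tfrac12)=(g,i)+(g,i+1).$$
The *small* generators are $(a,i)+(a,i+1)+(\partial a,i+\frac12)$. The *large* generators are the old ones, each placed at the level of its color. Identify the old qubits with level 1.

Small generators push any cycle down to the sum of its integer levels, placed at level 1. This does not increase its weight. Summing the levels kills the small generators and sends the large ones to the old generators. So the extension is faithful. The large generators now have pairwise disjoint supports.

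**Step 4: splitting the large generators.** Let $V$ be the support of a large generator. Each check $g$ meets $V$ in an even set. Pair this set by edges labelled $g$. Add an expander on $V$, and extend the resulting bounded-degree graph to a graph $\Gamma$ by Lemma 7.

Make the edges of $\Gamma$ new qubits, and add each labelled edge to the check that labels it. Add a check for every cycle of $\Gamma$ of length at most four. Replace the large generator by one generator per vertex $u$ of $\Gamma$. It consists of the edges at $u$, together with the qubit $u$ if $u\in V$. Each new generator meets every check evenly.

The edge part of a cycle of the new code is orthogonal to the cycle space of $\Gamma$. So it is the cut of a vertex set $U$, which we choose with $|U\cap V|\le|V|/2$. Adding the generators of $U$ removes the cut and changes $|U\cap V|$ old qubits. By expansion, the weight does not increase.

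Since $\Gamma$ is connected, a sum of its generators with no edge part is either zero or the original large generator. So this extension is faithful too.

After doing this for all large generators, the code is LDPC and has $n^t\le N=O(n^{t+2}\log^3n)$ qubits. Its distance is $O(n^3)$ in the YES case and at least $n^{t-1}$ in the NO case. Taking $t>4/\varepsilon$ proves the theorem. ∎

## 7. What remains open

The lower bounds for SYS apply to approximating a minimum homology basis element by element. They do not determine the threshold for the sum of the volumes in a basis. Theorem 3 gives an additive gap of order $N^{1-\varepsilon}$, which falls short of the linear gap asked for in [15]. We also do not know whether the logarithm in Section 2.1 can be removed. With randomization, [2] reduces it to $\sqrt{\log L}$.
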